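# A short proof of the Kurylev–Lassas–Uhlmann theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kurylev, Lassas and Uhlmann proved that the source-to-solution map of $\Box_g u+au^2=f$, known near a timelike curve, determines the conformal structure of the causal diamond of that curve. We give a short proof, with no restriction on conjugate or cut points, in every dimension $n\ge3$. The main step is to show that the data determine whether a given light ray meets a given diamond. This relation yields the earliest light observation sets directly. We also give a short proof of their theorem that these sets determine the conformal structure.

## 1. Introduction

### 1.1. The theorems

Throughout, $(M,g)$ is a smooth globally hyperbolic spacetime of dimension $n\ge 3$ and signature $(-,+,\dots,+)$. We use the standard notation $\ll$, $\le$, $I^\pm$, $J^\pm$, and put $I(x,y)=I^+(x)\cap I^-(y)$.

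Let $V\subset M$ be a connected open set containing a future-directed timelike curve $\mu$ from $p^-$ to $p^+$, and let $D=I(p^-,p^+)$. We write $x\ll_V y$ if a future-directed timelike curve *in $V$* joins $x$ to $y$. Primes denote a second collection of such objects.

Let $t$ be a Cauchy time function as in (C3) below. For the active problem, suppose that $V\subset\{t<T_0\}$, and let $a\in C^\infty(M;\mathbb R)$ vanish nowhere. For small real $f\in C_c^\infty(V)$, the problem
$$
\Box_g u+au^2=f\quad\text{in }\{t<T_0\},\qquad \operatorname{supp}u\subset J^+(\operatorname{supp}f)
$$
has a unique $C^2$ solution. The source-to-solution map is $Lf=u|_V$.

**Theorem A (active measurements).** *Let $\Phi:V\to V'$ be a diffeomorphism with $\Phi(p^\pm)=p'^{\pm}$. Suppose that, for each real $f\in C_c^\infty(V')$,*
$$L(\varepsilon\Phi^*f)=\Phi^*L'(\varepsilon f)\quad\text{for all sufficiently small }\varepsilon .$$
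*Then $\Phi$ is an isometry, and there is a conformal diffeomorphism $\Psi:D\to D'$ with $\Psi=\Phi$ on $V\cap D$. In particular, the conformal factor is $1$ on $V\cap D$.*

For the passive problem, let $\mathcal P_V(q)$ be the intersection of $V$ with the union of the future null geodesics starting at $q$, including $q$. The *earliest light observation set* of $q$ is
$$
\mathcal E_V(q)=\{y\in\mathcal P_V(q):\text{ there is no }z\in\mathcal P_V(q)\text{ with }z\ll_V y\}.
$$

**Theorem B (passive observations).** *Let $W\subset J^-(p^+)\setminus I^-(p^-)$ be open, and let $W'\subset M'$ be likewise. Let $\Phi:V\to V'$ be a conformal diffeomorphism with $\Phi\circ\mu=\mu'$ and*
$$\{\Phi(\mathcal E_V(q)):q\in W\}=\{\mathcal E_{V'}(q'):q'\in W'\}.$$
*Then there is a conformal diffeomorphism $\Psi:W\to W'$ with $\Psi=\Phi$ on $V\cap W$.*

Theorem A with $n=4$ contains the main theorem of Kurylev, Lassas and Uhlmann [KLU, Theorem 1.5]. Theorem B contains [KLU, Theorem 1.2].

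### 1.2. Previous proofs

The proof in [KLU] introduced higher-order linearization. It has four parts:

1. The interaction of four conormal waves is analysed using paired Lagrangian distributions.
2. The resulting symbol is shown to be generically nonzero.
3. A layer-stripping induction separates the useful signals from those created beyond cut points.
4. Theorem B is proved by constructing a topology, an atlas and a metric on the family of observation sets.

The method was extended to general nonlinearities in [LUW]. Layer stripping is also used in the recent work [HSUZ].

The simplest later approach I know is that of Feizmohammadi, Lassas and Oksanen [FLO]. Following [CLOP] and [FO], they use three waves and Gaussian beams. They work in all dimensions $n\ge3$ and allow disjoint source and receiver sets, which are not considered here. They extract a "three-to-one scattering relation" among four null geodesics. In a separate geometric part they reconstruct the earliest arrivals from this relation, and then they invoke the passive result of [KLU]. The same route is used in [NOT]. The semilinear theorem of [FLO] concerns $u^m$ with $m\ge3$, so it does not contain Theorem A.

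Three-wave interactions for a quadratic term have been used to recover the square of its coefficient when the metric is known and there are no null cut points; see [CLZ], and also [HUZ].

### 1.3. What is new

The contribution is the proof. It rests on Proposition 3: **the data determine whether a light ray starting in $V$ meets a diamond $I(x,y)$.** This has three consequences.

- In the second spacetime, no interaction needs to be analysed. If the ray misses the diamond, the measurement is negligible by finite speed of propagation.
- The tips $y$ for which the ray meets $I(x,y)$ form the chronological future of one point, namely the point where the ray enters $I^+(x)$. The observation sets therefore appear at once. There is no layer stripping and no sorting of early from late signals.
- Only one interaction has to be computed, and its coefficient never vanishes. No genericity argument is needed.

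We also prove Theorem B directly, by locating each point as the intersection of two null geodesics. This avoids observation-time functions and the construction of an atlas.

The ideas of linearization, observation sets, cutting corners, and recovering a null cone from an open piece come from [KLU]. The use of three sources and a fourth test wave with linearly dependent directions comes from [CLOP, FO, FLO]. No theorem on inverse problems is assumed. Besides basic facts such as Borel's lemma, the only quoted results are the standard ones (C1)–(C4), (W1) and (W2) stated below.

## 2. Null geodesics

Let $\gamma_\xi$ be the inextendible geodesic with $\dot\gamma_\xi(0)=\xi$, so that $\exp\xi=\gamma_\xi(1)$. Null vectors are nonzero by convention.

Call a future null vector $\xi\in T_qM$ **short** if, for some $\varepsilon>0$, the point $\gamma_\xi(1+\varepsilon)$ is defined and is not in $I^+(q)$. In other words, $\exp\xi$ comes strictly before any cut point. Short past vectors are defined by reversing time. We use the following facts and their time reversals.

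**(C1)** The relation $\ll$ is open and $\le$ is closed. If $x\le y\ll z$ or $x\ll y\le z$, then $x\ll z$; this implication holds in every spacetime. The set $J^+(q)$ has interior $I^+(q)$, and
$$E^+(q):=\partial I^+(q)=J^+(q)\setminus I^+(q)$$
is a topological hypersurface [O, Ch. 14].

**(C2)** A causal curve from $q$ to a point outside $I^+(q)$ is, up to parametrization, an unbroken null geodesic [O, Prop. 10.46].

**(C3)** There is a smooth function $t$ with timelike gradient that increases from $-\infty$ to $\infty$ along every inextendible future causal curve [BS]. In particular, inextendible null geodesics are properly embedded. For compact $K,K'$, the sets $J^+(K)\cap J^-(K')$ and $J^+(K)\cap\{t\le c\}$ are compact [BGP, §A.5].

**(C4)** The short vectors form an open subset of the bundle of null vectors. This is the lower semicontinuity of the null cut function [BEE, 9.33].

**Lemma 1.**

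(a) *If an open set $O$ meets $E^+(q)$, then the short future vectors $\xi\in T_qM$ with $\exp\xi\in O$ form a nonempty open subset of the null cone at $q$.*

(b) *Let $\xi\in T_qM$ be a short future vector and let $y=\exp\xi$. If $\zeta\in T_qM$ is a future null vector not parallel to $\xi$, then*
$$\gamma_\zeta(s)\ll y\ \text{ for }s<0,\qquad \gamma_\zeta(s)\not\le y\ \text{ for }s>0 .$$

*Proof.* (a) By (C1), $O\cap E^+(q)$ contains a point other than $q$. By (C2) this point is $\exp\xi$ for a future null $\xi$. For small $\delta>0$, the vector $(1-\delta)\xi$ is short and its endpoint lies in $O$. Openness follows from (C4).

(b) For $s<0$, the path from $\gamma_\zeta(s)$ through $q$ to $y$ has a corner, so (C2) gives $\gamma_\zeta(s)\ll y$.

Suppose that $s>0$ and $\gamma_\zeta(s)\le y$. Follow $\gamma_\zeta$ from $q$ to $\gamma_\zeta(s)$, continue causally to $y$, and then follow $\gamma_\xi$ to $\gamma_\xi(1+\varepsilon)\notin I^+(q)$. By (C2) this path is a single geodesic. But it contains pieces of the two distinct geodesics $\gamma_\zeta$ and $\gamma_\xi$, a contradiction. ∎

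## 3. From observation sets to the conformal structure

**Proposition 2.** *Let $U$ be an open set common to $M$ and $M'$, on which $g$ and $g'$ are conformal and have the same time orientation. For $q\in M$ put $e(q)=E^+(q)\cap U$, and define $e'$ likewise on $M'$.*

(i) *If $e(q)=e(\tilde q)\neq\emptyset$, then $q=\tilde q$. The same holds for $e'$.*

(ii) *Let $W\subset M$ and $W'\subset M'$ be open. Suppose that $\{e(q):q\in W\}=\{e'(q'):q'\in W'\}$, and that none of the sets in this family is empty. Then the bijection $\Psi:W\to W'$ defined by $e'(\Psi(q))=e(q)$ is a conformal diffeomorphism.*

*Proof.* Say that a future null vector $\eta\in TU$ *comes from* $q$ if it is a positive multiple of $\dot\gamma_\xi(1)$ for some short future $\xi\in T_qM$. Then
$$
\eta\text{ comes from }q\iff \gamma_\eta(s)\in e(q)\ \text{ for all $s$ near }0. \tag{1}
$$
The forward implication follows from (C1). For the converse, apply (C2) to a causal curve from $q$ to $\gamma_\eta(-\varepsilon)$ followed by $\gamma_\eta|_{[-\varepsilon,\varepsilon]}$.

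(i) By Lemma 1(a), there are nonparallel short future vectors $\xi_1,\xi_2$ at $q$ with endpoints in $U$. By (1), $\dot\gamma_{\xi_1}(1)$ also comes from $\tilde q$, so $\tilde q$ lies on $\gamma_{\xi_1}$. Moreover $\exp\xi_2\in E^+(\tilde q)$. By Lemma 1(b), this forces $\tilde q=q$.

(ii) Unparametrized null geodesics are conformally invariant. Hence, by (1), a vector comes from $q$ in $M$ if and only if it comes from $\Psi(q)$ in $M'$.

*Smoothness.* Fix $q_0\in W$. Choose two nonparallel short future vectors at $\Psi(q_0)$ with endpoints in $U$. The final tangents of their geodesics come from $\Psi(q_0)$, hence from $q_0$. So they are positive multiples of $\dot\gamma_{\xi_j}(1)$ for short vectors $\xi_1,\xi_2$ at $q_0$.

Extend $\xi_1,\xi_2$ to smooth null vector fields near $q_0$. Put
$$
y_j(q)=\exp\xi_j(q),\qquad \eta_j(q)=\dot\gamma_{\xi_j(q)}(1),\qquad \sigma_j(q,s)=\gamma'_{\eta_j(q)}(s),
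$$
where $\gamma'$ denotes geodesics of $M'$. These maps are smooth. By (C4), $\eta_j(q)$ comes from $q$ for all $q$ near $q_0$. Therefore there are numbers $s_j(q)$ with
$$
\Psi(q)=\sigma_1(q,s_1(q))=\sigma_2(q,s_2(q)). \tag{2}
$$

Let $\delta>0$ be small. Lemma 1(b), applied in $M'$, shows that at $q=q_0$
$$
\sigma_1(q,s_1(q_0)-\delta)\ll y_2(q),\qquad \sigma_1(q,s_1(q_0)+\delta)\not\le y_2(q).
$$
By (C1), both relations persist for $q$ near $q_0$. Since $\Psi(q)\le y_2(q)$ and $\Psi(q)\not\ll y_2(q)$, they imply $|s_1(q)-s_1(q_0)|<\delta$. Thus $s_1$ is continuous at $q_0$, and so is $s_2$ by the same argument.

At $\Psi(q_0)$ the vectors $\partial_s\sigma_1$ and $\partial_s\sigma_2$ are linearly independent. In local coordinates, two components of the equation $\sigma_1(q,s_1)=\sigma_2(q,s_2)$ therefore have invertible Jacobian in $(s_1,s_2)$. By the implicit function theorem and the continuity just proved, $s_1$ and $s_2$ are smooth near $q_0$. Hence $\Psi$ is smooth by (2). By symmetry, so is $\Psi^{-1}$.

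*Conformality.* Let $\xi$ be a short future vector at $q\in W$ with $\exp\xi\in U$. The vector $\eta=\dot\gamma_\xi(1)$ comes from $\gamma_\xi(s)$ for $0\le s<1$. So $\Psi$ maps an initial piece of $\gamma_\xi$ into $\gamma'_\eta$, and $d\Psi(\xi)$ is null.

By Lemma 1(a), the quadratic form $h=(\Psi^*g')_q$ thus vanishes on a nonempty open subset of the null cone of $g_q$. In an orthonormal frame, this says that
$$h_{00}+2h_{0i}\omega^i+h_{ij}\omega^i\omega^j=0$$
on a nonempty open subset of the sphere $S^{n-2}$. By analyticity it holds on the whole sphere. The odd and even parts in $\omega$ give $h_{0i}=0$ and $h_{ij}=-h_{00}\delta_{ij}$. So $h$ is a multiple of $g_q$. The multiple is positive because both forms have signature $(-,+,\dots,+)$ and $n\ge3$. ∎

From now on we identify $V'$ with $V$ by $\Phi$, and we take
$$
U=\{z\in V:\ p^-\ll_V z\ll_V p^+\}.
$$
This set is open and contains $\mu$ except for its endpoints.

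**Proof of Theorem B.** The time orientations agree on $V$, because $V$ is connected and $\mu=\mu'$. So $U$ is the same set for both spacetimes.

Since $W$ is open, (C1) gives $W\subset I^-(p^+)\setminus J^-(p^-)$. For $q\in W$, the curve $\mu$ starts outside $J^+(q)$ and ends in $I^+(q)$, so $e(q)\ne\emptyset$.

By (C1) and (C2), $E^+(q)\cap V\subset\mathcal E_V(q)\subset J^+(q)$. If $y\in U\cap I^+(q)$, a timelike curve in $V$ from $p^-$ to $y$ crosses $E^+(q)$ before it reaches $y$, so $y\notin\mathcal E_V(q)$. Hence
$$\mathcal E_V(q)\cap U=e(q).$$
The same holds in $M'$. Proposition 2 now gives a conformal diffeomorphism $\Psi:W\to W'$. By the hypothesis and Proposition 2(i), it satisfies $\mathcal E_{V'}(\Psi(q))=\mathcal E_V(q)$.

Let $q\in V\cap W$, so that $q\in\mathcal E_V(q)=\mathcal E_{V'}(\Psi(q))$. Suppose $\Psi(q)\neq q$. Then a null geodesic of $M'$ runs from $\Psi(q)$ to $q$. Take a point $z$ on it slightly before $q$, so that the segment from $z$ to $q$ lies in $V$. Any $w$ with $w\ll_V z$ satisfies $w\ll_V q$, so $z\in\mathcal E_{V'}(\Psi(q))$ as well. But then $z\in\mathcal E_V(q)\subset J^+(q)$, which gives a closed causal curve in $M$. Hence $\Psi(q)=q$. ∎

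## 4. Proof of Theorem A

### 4.1. What we use from the data

We need the standard linear theory [BGP, Ch. 3], [B].

**(W1)** For each $c$, the operator $\Box=\Box_g$ has a continuous inverse $G^+$ on the space of smooth functions supported in $\{t\ge c\}$, and $\operatorname{supp}G^+f\subset J^+(\operatorname{supp}f)$. Its time reversal $G^-$ satisfies $\int h\,G^+f=\int f\,G^-h$ for $h\in C_c^\infty(M)$. By the energy estimates, for compact $K$ and $m\in\mathbb N$, $G^+$ is bounded on the space of $H^m$ functions on $\{t<T_0\}$ supported in $J^+(K)$.

Integrals over $M$ use the metric volume. Take $K=\operatorname{supp}f$ and $m>n/2+2$. The Sobolev space in (W1) is then an algebra contained in $C^2$. For small $\varepsilon$, the contraction principle solves $u=G^+(\varepsilon f-au^2)$ in this space, with $u=O(\varepsilon)$. Substituting this equation into itself gives, with $w=G^+f$,
$$
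u=\varepsilon w-\varepsilon^2G^+(aw^2)+2\varepsilon^3G^+\big(aw\,G^+(aw^2)\big)+O(\varepsilon^4). \tag{3}
$$

The terms of order $\varepsilon$ show that $G^+f=G'^+f$ on $V$. Take $f=\Box_g\varphi$ with $\varphi\in C_c^\infty(V)$. Then $G'^+f=\varphi$ on $V$, so $\Box_{g'}\varphi=\Box_g\varphi$. Hence $g=g'$ on $V$.

The time orientations also agree on the connected set $V$. Otherwise $\mu'$, followed by the reverse of $\mu$, would be a closed timelike curve in $M'$.

For complex $f_0,\dots,f_3\in C_c^\infty(V)$, put $u_0=G^-f_0$ and $u_j=G^+f_j$ for $j=1,2,3$. Define
$$
Q=\int_M a u_0\big[u_1G^+(au_2u_3)+u_2G^+(au_1u_3)+u_3G^+(au_1u_2)\big]. \tag{4}
$$
This form is multilinear and is symmetric in $f_1,f_2,f_3$. When $f_1=f_2=f_3=f$ is real, it is $3/2$ times the integral of $f_0$ against the coefficient of $\varepsilon^3$ in (3). By polarization and complex linearity,
$$
Q=Q'\qquad\text{for all }f_0,\dots,f_3\in C_c^\infty(V). \tag{5}
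$$

For a future null vector $\zeta\in TV$, let $R_\zeta=\{\gamma_\zeta(s):s\ge0\}$ be its *ray* in $M$, and let $R'_\zeta$ be its ray in $M'$. In Section 5 we deduce the following from (5).

**Proposition 3.** *Let $x,y\in U$, and let $\zeta\in TV$ be future null. Then*
$$R_\zeta\cap I(x,y)\ne\emptyset\iff R'_\zeta\cap I'(x,y)\neq\emptyset .$$

### 4.2. Proposition 3 implies Theorem A

Let $x\in U$. If $R_\zeta$ meets $I^+(x)$, define its *entry point* by
$$q(x,\zeta)=\gamma_\zeta(s_0),\qquad s_0=\inf\{s\ge0:\gamma_\zeta(s)\in I^+(x)\}.$$
Define $q'(x,\zeta)$ likewise in $M'$. By (C1), all later points of the ray lie in $I^+(x)$, and
$$
\{y\in U:\ R_\zeta\cap I(x,y)\neq\emptyset\}=I^+(q(x,\zeta))\cap U. \tag{6}
$$

*Entry points correspond.* Suppose that $q=q(x,\zeta)$ lies in $D$. The set (6) is nonempty, since it contains points $y$ of $\mu$ close to $p^+$. By Proposition 3, the entry point $q'=q'(x,\zeta)$ exists, and
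$$I'^+(q')\cap U=I^+(q)\cap U.$$
In $M'$ we have $p^-\ll x\le q'\ll y\ll p^+$, so $q'\in D'$. Taking boundaries in $U$ gives
$$
e'(q'(x,\zeta))=e(q(x,\zeta)). \tag{7}
$$

*Every $q\in D$ is an entry point.* The curve $\mu$ crosses both $E^-(q)$ and $E^+(q)$ at points of $U$. In particular, $e(q)\neq\emptyset$. By the time reversal of Lemma 1(a), there are two nonparallel short past vectors at $q$, with endpoints $x,z\in U$. Let $R_\zeta$ be the future ray from $z$ through $q$ along the second geodesic. By the time reversal of Lemma 1(b), its points after $q$ lie in $I^+(x)$ and its points before $q$ do not. So $q=q(x,\zeta)$.

By (7), and by symmetry between $M$ and $M'$,
$$\{e(q):q\in D\}=\{e'(q'):q'\in D'\}.$$
Proposition 2 gives a conformal diffeomorphism $\Psi:D\to D'$. It satisfies $\Psi(q(x,\zeta))=q'(x,\zeta)$ whenever $q(x,\zeta)\in D$.

*$\Psi$ is the identity on $V\cap D$.* Let $q\in V\cap D$. Choose $x\in U$ with $x\ll q$, and a future null vector $\zeta$ at $q$. For small $\varepsilon\ge0$, put $\zeta_\varepsilon=\dot\gamma_\zeta(\varepsilon)=\dot\gamma'_\zeta(\varepsilon)$. Then $q(x,\zeta_\varepsilon)=\gamma_\zeta(\varepsilon)$. In particular,
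$$\Psi(q)=q'(x,\zeta)=\gamma'_\zeta(s_0)\quad\text{for some }s_0\ge0.$$
If $s_0>0$, then $q'(x,\zeta_\varepsilon)=q'(x,\zeta)$ for small $\varepsilon>0$. This gives $\Psi(\gamma_\zeta(\varepsilon))=\Psi(q)$, contradicting injectivity. Hence $s_0=0$ and $\Psi(q)=q$. ∎

## 5. Proof of Proposition 3

### 5.1. Gaussian beams

We use families of smooth functions depending on a parameter $\lambda\ge1$. The support of a family is the closure of the union of the supports of its members.

- A family is *tempered* if each derivative grows at most polynomially in $\lambda$, locally uniformly.
- It is *negligible* if each derivative is $O(\lambda^{-N})$ for every $N$, locally uniformly. We write $\equiv$ for equality modulo negligible families.
- It is an *amplitude* if it has an asymptotic expansion $A\sim\sum_{k\ge0}\lambda^{-k}A^{(k)}$ in $C^\infty(M)$.

By (W1), $G^+$ preserves the first two properties for families supported in some set $\{t\ge c\}$.

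Extend $g$ complex bilinearly, and put $X_\phi A=2g(\nabla\phi,\nabla A)+(\Box\phi)A$. Then
$$
\Box(e^{i\lambda\phi}A)=e^{i\lambda\phi}\big(-\lambda^2g(\nabla\phi,\nabla\phi)A+i\lambda X_\phi A+\Box A\big). \tag{8}
$$
We quote the classical Gaussian beam construction [R]. A Lorentzian exposition is in [FLO, §3].

**(W2)** Let $\gamma$ be an inextendible null geodesic, let $(s,z)$ be Fermi coordinates along it with $\gamma(s)=(s,0)$, and let $\kappa\in\mathbb R\setminus\{0\}$. The equations
$$g(\nabla\phi,\nabla\phi)=0,\qquad X_\phi B^{(k)}=i\Box B^{(k-1)}\quad(k\ge0,\ B^{(-1)}=0)$$
have solutions that are formal power series in $z$ with coefficients smooth in $s$. At $z=0$ they satisfy
$$\phi=0,\qquad \nabla\phi=\kappa\dot\gamma,\qquad \operatorname{Im}\partial_z^2\phi>0,\qquad B^{(0)}\neq0.$$
The coefficients are found successively by solving ordinary differential equations in $s$, with fixed initial values at $s=0$. These equations depend only on the Taylor series of $g$ along $\gamma$.

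The equations are a matrix Riccati equation for $\partial_z^2\phi$ and linear equations for the other coefficients. They are solvable through conjugate points. The construction is often stated to an arbitrary finite order on a compact segment. This gives (W2), because the coefficients depend on neither the order nor the segment.

**Lemma 4.** *Let $O\subset V$ be open, let $\zeta\in TO$ be future null, let $\gamma=\gamma_\zeta$, and let $\kappa\in\mathbb R\setminus\{0\}$. There is a tempered family $f$, compactly supported in $O$, such that $G^+f\equiv e^{i\lambda\phi}A$, where:*

(a) *$\phi\in C^\infty(M)$, and $\operatorname{Im}\phi>0$ off $\gamma$. On $\gamma$ we have $\phi=0$ and $\nabla\phi=\kappa\dot\gamma$, and the Hessian of $\operatorname{Im}\phi$ is positive semidefinite with kernel $\mathbb R\dot\gamma$.*

(b) *$A$ is an amplitude supported in some set $\{t\ge c\}$. For $s>0$ we have $A^{(0)}(\gamma(s))\ne0$, and for $s<0$ we have $\gamma(s)\notin\operatorname{supp}A$.*

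*In particular, $G^+f$ is negligible off $R_\zeta$. One can choose $f$ so that, in addition, $G'^+f$ is negligible off $R'_\zeta$.*

*Proof.* By Borel's lemma, realize the series in (W2) by a smooth function $\phi$ and an amplitude $B\sim\sum\lambda^{-k}B^{(k)}$, supported in a thin closed tube around $\gamma$. Patching $\phi$ with the constant $i$ away from $\gamma$ gives (a). Put $w=e^{i\lambda\phi}B$. By (8) and the bound $|z|^Ne^{-c\lambda|z|^2}=O(\lambda^{-N/2})$, we have $\Box w\equiv0$.

Let $\chi(s)$ be smooth, zero for $s\le0$, positive for $s>0$, and equal to $1$ for $s\ge\varepsilon$. Put
$$A=\chi B,\qquad f=\Box(\chi w)-\chi\Box w.$$
If the tube is thin enough and $\varepsilon$ is small, then (b) holds, and $f$ is supported in a compact piece $\{0\le s\le\varepsilon\}$ of the tube that lies in $O$. Moreover,
$$G^+f=\chi w-G^+(\chi\Box w)\equiv e^{i\lambda\phi}A.$$

Now make the same construction in $M'$. Since $g=g'$ on $V$, the Fermi coordinates and the formal series agree for $s$ near $0$. Patching with a cutoff in $s$, we may use the same $\phi$ and $B$ on that piece of the tube. For small $\varepsilon$, both constructions then give the same $f$. ∎

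Reversing time gives the corresponding statement for $G^-$ and past rays.

### 5.2. The argument

Suppose that $R_\zeta$ meets $I(x,y)$ and that $R'_\zeta$ misses $I'(x,y)$. We construct sources with $Q\neq Q'$, contradicting (5). By symmetry, this proves Proposition 3.

**Step 1: choice of sources.** Since $I(x,y)$ is open, it contains a point $q=\gamma_\zeta(s)$ with $s>0$. Put $\xi_3=\dot\gamma_\zeta(s)$, and consider the open sets
$$O_{\rm in}=\{z:x\ll_V z\},\qquad O_{\rm out}=\{z:z\ll_V y\}.$$
Since $x\in U$, a timelike curve in $V$ joins $x\in I^-(q)$ to $p^+\notin J^-(q)$. So $O_{\rm in}$ meets $E^-(q)$. Likewise, $O_{\rm out}$ meets $E^+(q)$.

By Lemma 1(a), we can choose a short future vector $\xi_0$ and a short past vector $\xi_1$ at $q$ such that
$$\exp\xi_0\in O_{\rm out},\qquad \exp\xi_1\in O_{\rm in},$$
and $\xi_0,\xi_1,\xi_3$ are pairwise nonparallel.

A plane contains at most two null lines, so any three pairwise nonparallel null vectors are linearly independent. Thus $\xi_0,\xi_1,\xi_3$ span a three-dimensional Lorentzian subspace, whose null lines form a circle. In this subspace choose a null vector $\xi_2$ close to $\xi_1$ and parallel to none of the three. By (C4), $\xi_2$ is short, and $\exp\xi_2\in O_{\rm in}$. The four vectors are dependent, while any three are independent. Hence
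$$
\kappa_0\xi_0+\kappa_1\xi_1+\kappa_2\xi_2+\kappa_3\xi_3=0\qquad\text{with all }\kappa_j\in\mathbb R\setminus\{0\}. \tag{9}
$$

Let $R_3=R_\zeta$. For $j=0,1,2$, let $R_j$ be the ray that starts at $\exp\xi_j$ and runs back along $\gamma_{\xi_j}$ through $q$. Thus $R_0$ is a past ray, and $R_1,R_2$ are future rays.

By Lemma 1(b), points of $R_3$ after $q$ lie outside $J^-(\exp\xi_0)\supset R_0$. By its time reversal, points of $R_3$ before $q$ lie outside $J^+(\exp\xi_1)\supset R_1$. Therefore
$$
R_0\cap R_1\cap R_2\cap R_3=\{q\}. \tag{10}
$$

Apply Lemma 4 to these four rays. We obtain sources $f_0$ supported in $O_{\rm out}$, $f_1,f_2$ supported in $O_{\rm in}$, and $f_3$ supported in $V$, such that in $M$
$$
u_j\equiv e^{i\lambda\phi_j}A_j,\qquad \nabla\phi_j(q)=\kappa_j\xi_j,\qquad A_j^{(0)}(q)\neq0 .
$$
In $M'$, the wave $u_3'$ is negligible off $R'_\zeta$.

**Step 2: $Q'$ decays faster than any power of $\lambda$.** In this step all objects belong to $M'$, and we omit the primes. Transposing $G^+$ in the first two terms of (4) gives $Q=\int u_3F$, where
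$$
F=a\big[u_2G^-(au_0u_1)+u_1G^-(au_0u_2)+u_0G^+(au_1u_2)\big].
$$
The family $F$ is tempered. By (W1), each of its terms is supported in the compact set
$$
J^+(\operatorname{supp}f_1\cup\operatorname{supp}f_2)\cap J^-(\operatorname{supp}f_0)\subset I(x,y).
$$
The ray misses this set, so $u_3$ is negligible on it. Hence $Q'=O(\lambda^{-N})$ for every $N$.

**Step 3: $\lambda^{2+n/2}Q$ has a nonzero limit.** We return to $M$. For $1\le j<k\le3$, put
$$\psi=\phi_j+\phi_k,\qquad P_{jk}=g(\nabla\psi,\nabla\psi).$$
We have $\operatorname{Im}\psi>0$ except where the distinct geodesics $\gamma_{\xi_j}$ and $\gamma_{\xi_k}$ meet. At such points $P_{jk}=2g(\nabla\phi_j,\nabla\phi_k)\neq0$, because nonparallel null vectors are never orthogonal.

Let $\rho$ be a cutoff equal to $1$ near these points and supported in $\{P_{jk}\neq0\}$. Then
$$au_ju_k\equiv e^{i\lambda\psi}B,\qquad B=\rho\,aA_jA_k.$$
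By (8), the equation $\Box(\lambda^{-2}e^{i\lambda\psi}C)\equiv e^{i\lambda\psi}B$ is solved by repeated division:
$$
C^{(m)}=P_{jk}^{-1}\big(-B^{(m)}+iX_\psi C^{(m-1)}+\Box C^{(m-2)}\big),\qquad C^{(-1)}=C^{(-2)}=0 .
$$
Borel's lemma gives an amplitude $C$ with these coefficients, supported in $\operatorname{supp}B$. Applying $G^+$, we obtain
$$
G^+(au_ju_k)\equiv\lambda^{-2}e^{i\lambda(\phi_j+\phi_k)}C,\qquad C^{(0)}(q)=-\frac{aA_j^{(0)}A_k^{(0)}}{P_{jk}}(q). \tag{11}
$$

Insert (11) into (4). The integrand is supported in a fixed compact set. By Lemma 4, it is negligible near every point that does not lie on all four rays. So (10) gives, for every $N$,
$$
Q=\lambda^{-2}\int e^{i\lambda S}H+O(\lambda^{-N}),\qquad S=\phi_0+\phi_1+\phi_2+\phi_3 .
$$
Here $H$ is an amplitude supported in an arbitrarily small neighbourhood of $q$, and at $q$
$$
H^{(0)}=-a^2A_0^{(0)}A_1^{(0)}A_2^{(0)}A_3^{(0)}\Big(\frac1{P_{12}}+\frac1{P_{13}}+\frac1{P_{23}}\Big).
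$$

At $q$, the numbers $P_{jk}=2\kappa_j\kappa_k\,g(\xi_j,\xi_k)$ are real and nonzero. By (9), their sum is $\kappa_0^2\,g(\xi_0,\xi_0)=0$. (This is the familiar relation among the Mandelstam variables of four massless particles.) Consequently
$$
\frac1{P_{12}}+\frac1{P_{13}}+\frac1{P_{23}}=-\frac{P_{12}^2+P_{13}^2+P_{23}^2}{2P_{12}P_{13}P_{23}}\neq0 .
$$
Since $a(q)\neq0$, we conclude that $H^{(0)}(q)\ne0$.

Finally, $S(q)=0$, and $dS(q)=0$ by (9). Let $S''$ be the Hessian of $S$ at $q$. Its imaginary part is a sum of positive semidefinite forms whose kernels are distinct lines, so it is positive definite. In normal coordinates $z$ centred at $q$ we therefore have $\operatorname{Im}S\ge c|z|^2$ near $0$, for some $c>0$. Substituting $z\mapsto\lambda^{-1/2}z$ and using dominated convergence gives
$$
\lim_{\lambda\to\infty}\lambda^{2+n/2}Q=H^{(0)}(q)\int_{\mathbb R^n}e^{\frac i2S''(z,z)}\,dz=\frac{(2\pi)^{n/2}H^{(0)}(q)}{\sqrt{\det(-iS'')}}\neq0 .
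$$

Steps 2 and 3 contradict (5). This proves Proposition 3 and completes the proof of Theorem A. ∎
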